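\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fk}{\mathfrak}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
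\numberwithin{equation}{subsection}

\begin{document}

\title[Small orbits and a quadratic relation]
{Small nilpotent orbits of complex Spin groups and a quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch and Tsai matched the unipotent representations of
$Spin(2n,\bbC)$ attached to a small nilpotent orbit $\calO$ with the
spaces of regular sections $R(\calO,\psi)$. We give a short proof of
their theorem. A quadratic relation in a quotient of
$U(\fk{so}(m))$, with $m=2n$ or $2n+1$, produces two anticommuting
operators. Comparing their eigenspaces determines the $K$-types, and
the same comparison proves unitarity, for the genuine representations
as well as the others.
\end{abstract}

\maketitle

\section{Introduction}

Regard $G=Spin(2n,\bbC)$, $n\ge2$, as a real group, and let
$\fk g=\fk{so}(2n,\bbC)$. The complexification $K$ of a maximal compact
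subgroup is a copy of $G$, and associated varieties are unions of
nilpotent $K$-orbits in $\fk g$. For such an orbit $\calO=K\cdot e$, let
$C(\calO)$ be the centralizer of $e$ in $K$, and put
$A(\calO)=C(\calO)/C(\calO)^0$. For $\psi\in\widehat{A(\calO)}$, the
space of regular sections is the algebraically induced module
$R(\calO,\psi)=\Ind_{C(\calO)}^K\psi$.

\begin{definition}
The set $\calU(\calO,\la)$ of unipotent representations consists of the
irreducible admissible representations of $G$ with three properties:
the annihilator is the maximal ideal with infinitesimal character
$(\la,\la)$, the orbit $\calO$ occurs in the associated cycle, and the
representation is unitary.
\end{definition}

One expects that, for a suitable $\la_\calO$, the members of
$\calU(\calO,\la_\calO)$ restrict to $K$ as the $R(\calO,\psi)$; see
\cite{V,B2}. Barbasch and Tsai \cite{BT} proved this for four families
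of small orbits. They compute the sections with a generalized
Bernstein--Gelfand--Gelfand resolution, and the component groups in the
Clifford algebra. For the representations they use Kazhdan--Lusztig
character formulas, fine $K$-types of real forms, a bottom layer
argument and dual pairs. Unitarity is a separate input, for which see
\cite{B1,Br,WZ}. There is now also a theory for all complex groups. It
obtains the $K$-structure from quantizations of symplectic
singularities \cite{LMM,MM}, and unitarity from mixed Hodge modules
\cite{DM}.

The proof below uses none of these methods. It rests on the following
observation. If $T_L^2=T_R^2=\beta^2/4$, then $S=T_L+T_R$ and
$D=T_L-T_R$ satisfy
\[
SD=-DS,\qquad D^2=\beta^2-S^2 .
\]
So $D$ identifies the eigenspaces of $S$ for $c$ and $-c$ whenever
$c>\beta\ge0$. We construct such operators on $X\otimes\bbC^m$ from the
left and right actions on a Harish-Chandra bimodule $X$. The eigenvalues
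of $S$ are read off from the $K$-types, and $D$ is skew-adjoint. Thus
$D$ carries both the multiplicity and the sign of the invariant form
from one $K$-type to the next. This treats orbits of square zero. The
other orbits are reached by restricting from $\fk{so}(2n+1)$ to
$\fk{so}(2n)$.

Section \ref{s:prelim} lists the orbits $\calO$, each with its
infinitesimal character $\la_\calO$ and a set $\Sigma(\calO)$ of highest
weights. Section \ref{s:sections} computes the regular sections, and
Section \ref{s:reps} treats the representations. The quadratic relation
is checked in Section \ref{s:quad}. Besides classical finite dimensional
theory, we use only the general facts about bimodules recalled in
\ref{ss:hc}. The result is the main theorem of \cite{BT}, in the
following form.

\begin{theorem}\label{t:main}
Let $\calO$ be one of the orbits in \ref{ss:orbits}.
\begin{enumerate}
\item Every irreducible admissible representation of $G$ annihilated by
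the maximal ideal with infinitesimal character $(\la_\calO,\la_\calO)$
is unitary and has associated variety $\ovl\calO$.
\item The center of $K$ maps onto $A(\calO)$. Central characters give a
bijection $\psi\leftrightarrow\Xi(\calO,\psi)$ between
$\widehat{A(\calO)}$ and $\calU(\calO,\la_\calO)$, and
\[
\Xi(\calO,\psi)|_K\;\cong\;R(\calO,\psi)\;\cong\;\bigoplus V(b).
\]
The sum is over those $b\in\Sigma(\calO)$ for which $V(b)$ has central
character $\psi$.
\end{enumerate}
\end{theorem}

Several ingredients have earlier sources. The $K$-types for
$O(2n,\bbC)$ were studied in \cite{M}. Proposition \ref{p:sqzero} is the
argument given in \cite{BT} for orbits of square zero. The passage
between $\fk{so}(2n+1)$ and $\fk{so}(2n)$ follows the idea of shared
orbits \cite{BK}; compare \cite{HL}. The quadratic relation is familiar
from linear evaluations of orthogonal Yangians \cite{IKK}. The
identities for $S$ and $D$ are the standard ones for a pair of
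projections \cite{ASS}, and comparing adjacent $K$-types through Casimir
eigenvalues is in the spirit of \cite{BOO}.

\section{Preliminaries}\label{s:prelim}

\subsection{Nilpotent orbits}\label{ss:orbits}
We use the standard coordinates $\ep_1,\dots,\ep_n$ and positive roots.
Let $V(b)$ be the irreducible $K$-module with highest weight $b$. The
coordinates of $b$ are all in $\bbZ$ or all in $\bbZ+\frac12$. The
orbits and infinitesimal characters of \cite{BT} are as follows.

\begin{description}
\item[Case 1] $n=2r$, $\calO=[3\ 2^{n-2}\ 1]$, and
\[
\la_\calO=(r-\tfrac12,\dots,\tfrac12,\ r-1,\dots,0).
\]
Let $\Sigma(\calO)$ be the set of all highest weights.
\item[Case 2] $1\le r<n/2$, $\calO=[3\ 2^{2r-2}\ 1^{2n-4r+1}]$, and
\[
\la_\calO=(r-\tfrac12,\dots,\tfrac12,\ n-r-1,\dots,0).
\]
Let $\Sigma(\calO)$ consist of the highest weights
$(b_1,\dots,b_{2r},0,\dots,0)$.
\item[Case 3] $n=2r$, $\calO=[2^n]_I$, and
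\[
\la_\calO=(\tfrac{2n-1}4,\tfrac{2n-5}4,\dots,-\tfrac{2n-3}4).
\]
Let $\Sigma(\calO)$ consist of the highest weights
$(a_1,a_1,\dots,a_r,a_r)$. For $[2^n]_{II}$, change the sign of the last
coordinate throughout.
\item[Case 4] $0\le r<n/2$, $\calO=[2^{2r}\ 1^{2n-4r}]$, and
\[
\la_\calO=(r,\dots,1,\ n-r-1,\dots,0).
\]
Let $\Sigma(\calO)$ consist of the highest weights
$(a_1,a_1,\dots,a_r,a_r,0,\dots,0)$.
\end{description}

Two modules $V(b)$ have the same central character exactly when their
highest weights differ by an integer vector with even sum. So in the
four cases, $\Sigma(\calO)$ contains respectively $4,2,2,1$ central
characters, each of order at most two.

An outer automorphism exchanges the two orbits of Case 3, so we treat
only $[2^n]_I$. When $r=0$ the maximal ideal is the augmentation ideal,
and the theorem is immediate. From now on $r\ge1$.

\subsection{An auxiliary group}\label{ss:aux}
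Put $m=2n+1$ in Cases 1 and 2, and $m=2n$ in Cases 3 and 4. Let
$G'=Spin(m,\bbC)\supset G$. The two groups share a Cartan subgroup, and
a prime marks objects attached to $G'$. For instance $\rho'_i=m/2-i$.
Let $\Gamma$ be the set of highest weights of $G'$ of the form
\[
(a_1,a_1,\dots,a_r,a_r,0,\dots,0),\qquad a_1\ge\dots\ge a_r\ge0 .
\]
Write $\Gamma=\Gamma_0\sqcup\Gamma_{1/2}$, where $\Gamma_\delta$ has
coordinates in $\bbZ+\delta$. The set $\Gamma_{1/2}$ is nonempty exactly
when $n=2r$. For $\mu\in\Gamma$ the module $V'(\mu)$ is self-dual.

\begin{lemma}\label{l:branch}
$\bigoplus_{\mu\in\Gamma}V'(\mu)|_G\cong
\bigoplus_{b\in\Sigma(\calO)}V(b)$.
\end{lemma}

\begin{proof}
Only $m=2n+1$ needs proof. By the branching rule \cite[Chapter 8]{GW},
$V'(\mu)|_G$ is the multiplicity free sum of the $V(b)$ with
$b-\mu\in\bbZ^n$ and $\mu_1\ge b_1\ge\mu_2\ge\dots\ge\mu_n\ge|b_n|$. For
$\mu\in\Gamma$ this forces $b\in\Sigma(\calO)$. Each $b\in\Sigma(\calO)$
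comes from exactly one $\mu\in\Gamma$, the one with $a_j=b_{2j-1}$.
\end{proof}

\section{Regular Sections}\label{s:sections}

Identify $\fk g'$ with $\bigwedge^2\bbC^m$, and let $w_i\in\bbC^m$ have
weight $\ep_i$. Let $\calO'$ be the $G'$-orbit of
\[
e'=w_1\wedge w_2+\dots+w_{2r-1}\wedge w_{2r}.
\]
This element has square zero and rank $2r$. In Cases 3 and 4,
$\calO'=\calO$. Write $\wti\calO=G/C(\calO)^0$ and
$\wti\calO'=G'/C(\calO')^0$. Since $G$ and $G'$ are simply connected,
these are the universal covers of the orbits.

\begin{prop}\label{p:sqzero}
$\bbC[\wti\calO']\cong\bigoplus_{\mu\in\Gamma}V'(\mu)$. The group
$A(\calO')$ has order at most two, and is trivial if $2r<n$.
\end{prop}

\begin{proof}
The centralizer of $e'$ in $SO(m)$ preserves the image of $e'$. The
stabilizer of this image is a parabolic subgroup
$(GL(2r)\times SO(m-4r))N$. So the centralizer is the connected group
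$(Sp(2r)\times SO(m-4r))N$, and $A(\calO')$ is generated by the kernel
of $G'\to SO(m)$. If $2r<n$, this kernel lies in the connected group
$Spin(m-4r)$.

The module $V'(\mu)^N$ for the Levi factor is irreducible with highest
weight $\mu$. It has $\fk{so}(m-4r)$-fixed vectors exactly when
$\mu_i=0$ for $i>2r$. By the Cartan--Helgason theorem
\cite[Chapter 12]{GW}, the $\fk{gl}(2r)$-module with highest weight
$(\mu_1,\dots,\mu_{2r})$ has one $\fk{sp}(2r)$-fixed line if
$\mu_{2j-1}=\mu_{2j}$ for all $j\le r$, and none otherwise. Now apply
Frobenius reciprocity.
\end{proof}

\subsection{Cases 1 and 2}\label{ss:proj}
In an orthonormal basis, write $x\in\fk g'$ as
$\left(\begin{smallmatrix}y&u\\-u^t&0\end{smallmatrix}\right)$ with
$y\in\fk g$, and put $\pi(x)=y$. If $x^2=0$, then
\begin{equation}\label{e:yu}
y^2=uu^t,\qquad yu=0 .
\end{equation}

\begin{prop}\label{p:proj}
In Cases 1 and 2, $\pi$ maps the open subset $\{u\ne0\}$ of $\calO'$
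two-to-one onto $\calO$. Moreover
$\bbC[\wti\calO]\cong\bbC[\wti\calO']|_G$ and
$|A(\calO)|=2|A(\calO')|$.
\end{prop}

\begin{proof}
The image $M$ of $x\in\calO'$ is isotropic of dimension $2r$, and
$x\in\bigwedge^2M$. The projection $\bbC^{2n+1}\to\bbC^{2n}$ has
nonisotropic kernel, so it is injective on $M$. Hence $y$ has rank $2r$.
If $u\neq0$, then \eqref{e:yu} shows that $y^2$ has rank one and
$y^3=0$. Thus $y\in\calO$, and its preimages are $(y,\pm u)$.

The condition $u=0$ means $M\subset\bbC^{2n}$. This has codimension
$2r\ge2$ in the isotropic Grassmannian of $\bbC^{2n+1}$, and therefore
in $\calO'$. So the preimage $P\subset\wti\calO'$ of $\{u\ne0\}$ is
irreducible and simply connected, and $\bbC[P]=\bbC[\wti\calO']$. The
$G$-map $P\to\calO$ has fibers of size $2|A(\calO')|$. Hence every
$G$-orbit in $P$ is open, so there is only one. Therefore
$P\cong\wti\calO$.
\end{proof}

\begin{cor}\label{c:sections}
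In all cases the center of $K$ maps onto $A(\calO)$. The characters
$\psi$ of $A(\calO)$ are the central characters occurring in
$\Sigma(\calO)$, and $R(\calO,\psi)$ is the sum of the $V(b)$,
$b\in\Sigma(\calO)$, with central character $\psi$.
\end{cor}

\begin{proof}
By the two propositions and Lemma \ref{l:branch}, we have
$\bbC[\wti\calO]\cong\bigoplus_{b\in\Sigma(\calO)}V(b)$, and
$|A(\calO)|\le4,2,2,1$ respectively. The center acts on
$\bbC[\wti\calO]$ through its image in $A(\calO)$, and it does so with
$4,2,2,1$ distinct characters. So this image is all of $A(\calO)$, and
the $R(\calO,\psi)$ are the eigenspaces of the center.
\end{proof}

\section{Representations with small support}\label{s:reps}

\subsection{Harish-Chandra bimodules}\label{ss:hc}
This subsection and the next lemma apply equally to $G$ and $G'$. Put
$U=U(\fk g)$. The $(\fk g\oplus\fk g,K)$-modules are the
$U$-bimodules whose adjoint action is locally finite. Below,
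\emph{bimodule} always means one of these. The two copies of $\fk g$ act
by $v\mapsto xv$ and $v\mapsto-vx$. A Hermitian form is invariant when
$v\mapsto xv$ and $v\mapsto vx$ are adjoint for all $x$ in the compact
real form. A finitely generated bimodule $X$ is generated on either side
by a finite dimensional $K$-submodule.

Let $M(\la)$ and $L(\la)$ be the Verma module and the irreducible module
with highest weight $\la-\rho$. Call $\la$ \emph{dominant} if its
pairing with a positive coroot is never a negative integer. We use four
standard facts.

\begin{enumerate}
\item[(F1)] There is a unique maximal ideal $J_\la\subset U$ with
infinitesimal character $\la$. For $\la$ regular, $\Ann L(\la)=J_\la$ if
and only if $\la$ is dominant \cite[Chapter 5]{J}.
\item[(F2)] Let $\la$ be dominant and regular. Then
$X\mapsto X\otimes_UM(\la)$ is an equivalence from finitely generated
bimodules with right infinitesimal character $\la$ to modules in the BGG
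category with weights congruent to $\la$ modulo the weight lattice
\cite[Theorem 5.9]{BG}.
\item[(F3)] Let $\la$ and $\xi$ be dominant and regular, and let $E$ be
an irreducible finite dimensional module with extremal weight $\xi-\la$.
Then $L(\xi)$ is a direct summand of $E\otimes L(\la)$
\cite[Chapter 7]{H}.
\item[(F4)] An irreducible bimodule has finite $K$-multiplicities, and
its lowest $K$-type has multiplicity one \cite{D}.
\end{enumerate}

\begin{lemma}\label{l:unique}
Let $\la$ be dominant and regular. An irreducible $U/J_\la$-bimodule $X$
is determined by its central character. This character is the class of
$\xi-\la$ modulo the root lattice, for some $\xi\in W\la$.
\end{lemma}

\begin{proof}
By (F2), $X$ is determined by the irreducible module
$X\otimes_UM(\la)=L(\xi)$. Comparing weights shows that the central
character of $X$ is the class of $\xi-\la$. Since $J_\la$ annihilates
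$L(\xi)$, (F1) shows that $\xi\in W\la$ is dominant. Two dominant
elements of $W\la$ that agree modulo the root lattice are conjugate
under their integral Weyl group, and hence are equal.
\end{proof}

\subsection{Infinitesimal characters}\label{ss:inf}
Put $\kappa=m/2-1$ and $\Lambda=t(\ep_1+\dots+\ep_s)$, where
\[
(s,t)=(r,\,r-\kappa)\ \text{ in Cases 1, 2, 4},\qquad
(s,t)=\bigl(n,\,\tfrac{3-2n}4\bigr)\ \text{ in Case 3}.
\]
In every case $\Lambda+\rho=\la_\calO$. Put $\la'=\Lambda+\rho'$. In
Cases 1 and 2,
\[
\la'=(r,\dots,1,\ n-r-\tfrac12,\dots,\tfrac12).
\]
Each of $\la_\calO$ and $\la'$ is real and conjugate to its negative. In
Cases 1, 2 and 3, both are dominant and regular. Set
\[
\calA=U/J_{\la_\calO},\qquad \calA'=U'/J'_{\la'} .
\]
These are simple algebras, equal to each other in Cases 3 and 4. The
two ideals are stable under the antiautomorphism $x\mapsto-x$. So the
representations in Theorem \ref{t:main}(1) are the irreducible
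$\calA$-bimodules.

Let $\{x_a\}$ and $\{x^a\}$ be dual bases of $\fk g'$ for the form
$\frac12\tr(xy)$, for which the $\ep_i$ are orthonormal. Define
\[
\Omega=\sum_ax_a\otimes x^a\in U'\otimes\End(\bbC^m),\qquad
\beta=|2t+\kappa| .
\]
Then $\beta=\frac12$ if $n=2r$, and $\beta=\rho'_{2r+1}$ if $2r<n$. In
all cases $\beta<\rho'_{2r-1}$, and $\beta\ge\frac12$ when $m$ is odd.
The next statement is proved in Section \ref{s:quad}.

\begin{prop}\label{p:quad}
\leavevmode
\begin{enumerate}
\item $(\Omega+\kappa/2)^2=\beta^2/4$ in $\calA'\otimes\End(\bbC^m)$.
\item If $V'(\mu)$ occurs in $\calA'$, then $\mu_{2r}\ge0$, and
$\mu_i=0$ for $i>2r$.
\end{enumerate}
\end{prop}

\subsection{$K'$-structure}\label{ss:SD}
Let $X$ be an $\calA'$-bimodule, with isotypic components $X(\mu)$. The
two actions of $\fk g'$ on $X$ give two actions $T_L,T_R$ of
$\Omega+\kappa/2$ on $X\otimes\bbC^m$. Both commute with $K'$ and have
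square $\beta^2/4$. So $S=T_L+T_R$ and $D=T_L-T_R$ satisfy
\begin{equation}\label{e:SD}
SD=-DS,\qquad D^2=\beta^2-S^2 .
\end{equation}

The tensor product $V'(\mu)\otimes\bbC^m$ contains $V'(\mu\pm\ep_j)$
once whenever $\mu\pm\ep_j$ is a highest weight. The only other possible
summand is $V'(\mu)$, when $m$ is odd. Write $X(\mu,\nu)$ for the
$V'(\nu)$-isotypic part of $X(\mu)\otimes\bbC^m$.

The operator $S-\kappa$ is $\Omega$ for the adjoint action on $X$, so it
is computed by Casimir elements. The Casimir element acts on $\bbC^m$ by
$m-1$. Hence $S$ acts on $X(\mu,\nu)$ by the scalar
\begin{equation}\label{e:eig}
\tfrac12\bigl(|\nu+\rho'|^2-|\mu+\rho'|^2-1\bigr).
\end{equation}

To \emph{raise} a coordinate will mean to move it one unit away from
zero. A zero coordinate may move in either direction.

\begin{lemma}\label{l:step}
Let $\mu$ and $\nu$ be highest weights, with $\nu$ obtained by raising
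$\mu_i$. Assume that $c:=|\mu_i|+\rho'_i>\beta$.
\begin{enumerate}
\item If $i=n$ or $|\mu_{i+1}|\ne|\mu_i|$, then $X(\mu)=0$.
\item Otherwise $D$ maps $X(\mu,\nu)$ isomorphically onto
$\bigoplus X(\mu^+,\nu)$, where $\mu^+$ runs over the highest weights
obtained by raising $\nu_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:SD}, $D$ is an isomorphism between the eigenspaces of $S$
for $c$ and $-c$ in the $V'(\nu)$-isotypic part of $X\otimes\bbC^m$. We
identify these two eigenspaces.

Put $h=\nu+\rho'$. The numbers $|h_j|=|\nu_j|+\rho'_j$ decrease strictly
with $j$, and $|h_i|=c+1$. By \eqref{e:eig}, $S$ acts on
$X(\nu\mp\ep_j,\nu)$ by $\pm h_j-1$. When $m$ is odd it acts on
$X(\nu,\nu)$ by $-\frac12$, which differs from $\pm c$ because
$c>\beta\ge\frac12$.

The eigenvalue $c$ requires $\pm h_j=c+1$, and so $j=i$. Its eigenspace
is $X(\mu,\nu)$.

The eigenvalue $-c$ requires $\pm h_j=1-c$. Then $|h_j|<|h_i|$, so
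$j>i$. In particular $i<n$, and so $c\ge1$. Now
\[
c-1=|h_j|\le|h_{i+1}|=|\mu_{i+1}|+\rho'_i-1\le c-1 .
\]
Hence $j=i+1$ and $|\mu_{i+1}|=|\mu_i|$. The sign condition becomes
$\pm h_{i+1}=-|h_{i+1}|$, which says that $\nu\mp\ep_{i+1}$ is one of
the $\mu^+$. So the eigenspace for $-c$ is zero in case (1), and is
$\bigoplus X(\mu^+,\nu)$ in case (2).
\end{proof}

\begin{prop}\label{p:ktypes}
The $K'$-types of an irreducible $\calA'$-bimodule $X$ are the
$V'(\mu)$, $\mu\in\Gamma_\delta$, for one $\delta\in\{0,\frac12\}$. Each
occurs once. An invariant Hermitian form on $X$ that is positive on
$X(\delta,\dots,\delta)$ is positive definite.
\end{prop}

\begin{proof}
Suppose $X(\mu)\neq0$. Apply Lemma \ref{l:step} successively with
$i=1,3,\dots,2r-1$, each time replacing $\mu$ by a $\mu^+$ that occurs
in $X$. This is allowed: the preceding coordinate, if any, has just been
raised, so $\nu$ is a highest weight, and $c\ge\rho'_{2r-1}>\beta$. We
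find that $\mu_{2j-1}=|\mu_{2j}|$ for $j\le r$. We also obtain a
$K'$-type of $X$ in which the first $2r$ coordinates have all been
raised. If $2r<n$ and $\mu_{2r+1}\ne0$, the lemma applies once more with
$i=2r+1$, since then $c=|\mu_{2r+1}|+\beta$.

Repeat this procedure. If $\mu_{2r}<0$, it produces $K'$-types with
$\mu_{2r}\to-\infty$. If $\mu_{2r+1}\neq0$, it produces $K'$-types with
$|\mu_{2r+1}|\to\infty$. But $X$ is a $K'$-quotient of $\calA'\otimes E$
with $E$ finite dimensional. Its highest weights therefore lie within a
bounded distance of those of $\calA'$, and Proposition \ref{p:quad}(2)
excludes both possibilities. So $\mu\in\Gamma$. As $X$ has a central
character, only one $\Gamma_\delta$ is involved.

Now let $\mu$ and $\mu^+=\mu+\ep_{2j-1}+\ep_{2j}$ belong to
$\Gamma_\delta$, with $j\le r$, and put $\nu=\mu+\ep_{2j-1}$. Any other
weight in the sum of Lemma \ref{l:step}(2) lies outside $\Gamma$. So
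$D:X(\mu,\nu)\to X(\mu^+,\nu)$ is an isomorphism, and $\mu$ and $\mu^+$
have the same multiplicity. Such steps lead from $(\delta,\dots,\delta)$
to every element of $\Gamma_\delta$. The multiplicity is therefore
constant on $\Gamma_\delta$, and it equals one by (F4).

Finally, tensor an invariant form on $X$ with the standard positive form
on $\bbC^m$. Choosing the $x_a$ in the compact real form shows that
$T_L$ and $T_R$ are adjoint. So $D$ is skew-adjoint, and for
$w\in X(\mu,\nu)$ we get
\[
\langle Dw,Dw\rangle=-\langle D^2w,w\rangle
=(c^2-\beta^2)\langle w,w\rangle ,\qquad c=\mu_{2j-1}+\rho'_{2j-1}>\beta .
\]
The form on the irreducible module $X(\mu^+)$ is a real multiple of a
positive one. So it is positive if the form on $X(\mu)$ is positive.
\end{proof}

\begin{prop}\label{p:Gprime}
For each nonempty $\Gamma_\delta$ there is exactly one irreducible
$\calA'$-bimodule $Y_\delta$ with $K'$-types $\Gamma_\delta$. It is
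unitary, and $Y_0=\calA'$.
\end{prop}

\begin{proof}
The algebra $\calA'$ is an irreducible bimodule with a $K'$-fixed
vector. A fixed vector $v\ne0$ in another irreducible bimodule gives an
isomorphism $a\mapsto av$ from $\calA'$. This settles $\delta=0$.

The value $\delta=\frac12$ arises in Cases 1 and 3, where Lemma
\ref{l:unique} gives uniqueness. For existence, take
\[
\xi=(r-\tfrac12,\dots,\tfrac12,\ r,\dots,1)\ \text{ in Case 1},\qquad
\xi=\la'-(\tfrac12,\dots,\tfrac12)\ \text{ in Case 3}.
\]
Then $\xi$ is dominant and conjugate to $\la'$, and $\xi-\la'$ is an
extremal weight of $E=V'(\frac12,\dots,\frac12)$. By (F3),
$\Hom_\bbC(L(\la'),L(\xi))$ contains a copy of $E$. By (F1), this copy
generates an $\calA'$-bimodule. Take an irreducible quotient of it.

The Hermitian dual of $Y_\delta$ is irreducible and has the same
$K'$-types. Its two annihilators are maximal ideals with infinitesimal
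character $\pm\ovl{\la'}$, which is conjugate to $\la'$. By uniqueness
it is isomorphic to $Y_\delta$. So $Y_\delta$ has a nondegenerate
invariant Hermitian form. After a change of sign if necessary, the form
is positive on the lowest $K'$-type, and Proposition \ref{p:ktypes}
applies.
\end{proof}

\subsection{Restriction to $G$}
Let $Y$ be the direct sum of the $Y_\delta$, viewed as a
$\fk g$-bimodule. It is unitary. By Lemma \ref{l:branch},
\begin{equation}\label{e:Y}
Y|_K\cong\bigoplus_{b\in\Sigma(\calO)}V(b).
\end{equation}

\begin{prop}\label{p:restrict}
The nonzero eigenspaces of the center of $K$ in $Y$ are irreducible
$\calA$-bimodules. Every irreducible $\calA$-bimodule is isomorphic to
one of them.
\end{prop}

\begin{proof}
In Cases 3 and 4 the eigenspaces are the $Y_\delta$, and we are done.
Consider Cases 1 and 2, and let $\calB$ be the image of $U$ in $\calA'$.
By \eqref{e:Y}, $\calB^K=\bbC$. An ideal $I$ of $\calB$ is a subbimodule
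of the unitary admissible bimodule $\calB$, so $\calB=I\oplus I^\perp$
as bimodules. The components of $1$ are $K$-fixed, so $1$ lies in $I$ or
in $I^\perp$. Hence $\calB$ is simple.

By (F1), $\calA'$ acts on the $\fk g'$-module $L(\la')$. Its highest
weight vector is also one for $\fk g$, of weight
$\Lambda=\la_\calO-\rho$. So $\calB$ has infinitesimal character
$\la_\calO$, and therefore $\calB=\calA$.

Each eigenspace is thus a unitary admissible $\calA$-bimodule, hence a
direct sum of irreducible ones. They are isomorphic to each other by
Lemma \ref{l:unique}. Since \eqref{e:Y} is multiplicity free, there is
only one summand.

By Lemma \ref{l:unique}, it remains to exclude the central characters
missing from $Y$. In Case 1 there are none. In Case 2 they would require
$\xi\in W\la_\calO$ with $\xi-\la_\calO\in(\bbZ+\frac12)^n$. Such a
$\xi$ would have $r$ integer coordinates, whereas $\la_\calO$ has
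$n-r\neq r$ of them.
\end{proof}

\begin{prop}\label{p:av}
Every irreducible $\calA$-bimodule has associated variety $\ovl\calO$.
\end{prop}

\begin{proof}
Let $\calV\subset\fk g'$ be the support of $\gr\calA'$. Taking symbols
in Proposition \ref{p:quad}(1) shows that the entries of $x^2$ vanish in
$\gr\calA'$. So $\calV$ is a union of orbits of square zero. We claim
that $\calV=\ovl{\calO'}$.

On an orbit in $\calV$ of rank $2j$, the values of $x\mapsto x^{\wedge j}$
span $V'(\ep_1+\dots+\ep_{2j})$. For $[2^n]_{II}$ the sign of $\ep_n$ is
changed. This self-dual module then occurs in $\bbC[\calV]$, and so in
$\calA'$. Its highest weight must lie in $\Gamma_0$. Hence $j\le r$, the
orbit is not $[2^n]_{II}$, and $\calV\subset\ovl{\calO'}$.

Suppose that all orbits in $\calV$ have rank $2j<2r$. By Proposition
\ref{p:sqzero} with $j$ in place of $r$, the $K'$-types of $\bbC[\calV]$
have $\mu_{2r}=0$. The powers of the nilradical give a finite filtration
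of $\gr\calA'$, whose layers are quotients of modules
$\bbC[\calV]\otimes E$ with $E$ finite dimensional. So $\mu_{2r}$ would
be bounded on $\Gamma_0$, which is false. This proves the claim.

In Cases 1 and 2, the first equation of \eqref{e:yu} holds in
$\gr\calA'$, so $\gr\calA'$ is finite over $\Sym(\fk g)$. Thus $\calA'$
is a finitely generated $\calA$-bimodule, with associated variety
$\pi(\ovl{\calO'})=\ovl\calO$. The same conclusion holds in Cases 3 and
4, where $\calA'=\calA$.

Finally, all nonzero finitely generated $\calA$-bimodules $X$ have the
same associated variety, which may be computed from the left action.
Indeed $X$ is a quotient of some $\calA^d$. Conversely, if
$v_1,\dots,v_d$ generate $X$ on the right, then
$a\mapsto(av_1,\dots,av_d)$ embeds $\calA$ in $X^d$, because $\calA$ is
simple.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
By Proposition \ref{p:restrict}, the irreducible $\calA$-bimodules are
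the nonzero eigenspaces of the center in $Y$. They are unitary by
Proposition \ref{p:Gprime}, and have associated variety $\ovl\calO$ by
Proposition \ref{p:av}. This proves (1), and shows that they form
$\calU(\calO,\la_\calO)$. Let $\Xi(\calO,\psi)$ be the eigenspace with
central character $\psi$. Comparing \eqref{e:Y} with Corollary
\ref{c:sections} proves (2). \qed

\section{The quadratic relation}\label{s:quad}

It remains to prove Proposition \ref{p:quad}. Let $L=L(\la')$ be the
irreducible $\fk g'$-module with highest weight $\Lambda$ and highest
weight vector $v$. By (F1), $\calA'$ is a quotient of $U'/\Ann L$, so we
may work in the latter algebra. Write $L=\bbC v\oplus\fk n^-L$, where
$\fk n^-$ is spanned by the negative root vectors. For $a\in U'$, let
$\phi(a)$ be the coefficient of $v$ in $av$.

\begin{lemma}\label{l:phi}
If $E\subset U'$ is an $\ad$-stable subspace and $\phi(E)=0$, then
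$EL=0$.
\end{lemma}

\begin{proof}
The space $EL$ is a submodule. It is proper, because
$EL=E\,U(\fk n^-)v\subset U(\fk n^-)Ev\subset\fk n^-L$.
\end{proof}

\subsection{Proof of Proposition \ref{p:quad}(1)}
We have
\[
(\Omega+\kappa/2)^2-\beta^2/4=(\Omega-t)(\Omega+t+\kappa).
\]
The matrix entries of this invariant element span an $\ad$-stable
subspace of $U'$. By Lemma \ref{l:phi}, it suffices to show that
$\phi\otimes1$ sends the element to zero.

Normalize root vectors by $\frac12\tr(X_\alpha X_{-\alpha})=1$, and let
$H$ act on the weight $\eta$ of $\bbC^m$ by $(\Lambda,\eta)$. Then
\[
(\phi\otimes1)(\Omega)=H,\qquad
(\phi\otimes1)(\Omega^2)=H^2+\sum_{\alpha>0}(\Lambda,\alpha)X_{-\alpha}X_\alpha .
\]
On the weight $\eta$, the operator $X_{-\alpha}X_\alpha$ acts by $1$ if
$\eta+\alpha$ is a weight of $\bbC^m$, and by $0$ otherwise. So the
matrix in question is diagonal, with entries
\[
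\bigl((\Lambda,\eta)-t\bigr)\bigl((\Lambda,\eta)+t+\kappa\bigr)
+\sum_{\alpha>0,\ \eta+\alpha\text{ a weight}}(\Lambda,\alpha).
\]
There are three kinds of weights.
\begin{itemize}
\item For $\eta=\ep_i$ with $i\le s$, both terms vanish.
\item For $\eta=-\ep_i$ with $i\le s$, the entry is
$-2t\kappa+(m-2s)t+2(s-1)t=0$.
\item For the other $m-2s$ weights, the entry is $-t(t+\kappa)+st$. In
Cases 1, 2 and 4 this vanishes because $t=s-\kappa$. In Case 3 there are
no such weights. \qed
\end{itemize}

\subsection{Proof of Proposition \ref{p:quad}(2)}
The weight $\Lambda$ is a character of the Levi subalgebra
$\fk l=\fk{gl}(s)\oplus\fk{so}(m-2s)$. So $\bbC v$ and $\fk n^-L$ are
$\fk l$-stable, and $\phi$ is $\ad\fk l$-invariant. By Lemma
\ref{l:phi}, every $K'$-type $V'(\mu)$ of $U'/\Ann L$ has a nonzero
$\fk l$-invariant functional, and hence an $\fk l$-fixed vector.

In Cases 1, 2 and 4, this vector is fixed by $\fk{so}(m-2r)$. By the
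branching rules \cite[Chapter 8]{GW}, each step from $\fk{so}(j-1)$ to
$\fk{so}(j)$ adds at most one nonzero coordinate to a highest weight. So
$\mu_i=0$ for $i>2r$. The inequality $\mu_{2r}\ge0$ is automatic in
these cases.

In Case 3, let $F$ be the $\fk{gl}(n)$-module with highest weight $\mu$.
As a $\fk{gl}(n)$-module, $V'(\mu)$ is a quotient of
$\Sym\bigl((\bigwedge^2\bbC^n)^*\bigr)\otimes F$. A fixed vector
therefore forces $F$ to occur in $\Sym(\bigwedge^2\bbC^n)$. This is a
polynomial representation, so $\mu_n\ge0$. \qed

\end{document}
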